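\documentclass[10pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{url,hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\tors}[1]{#1_{\rm tors}}
\newcommand{\projpart}[1]{#1_{\rm proj}}
\newcommand{\fgMod}[1]{\text{\rm $#1$-Mod}}
\newcommand{\Mat}[1]{\text{\rm $#1$-Mat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}}{\hfill$\diamondsuit$\end{Remark}}
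\numberwithin{equation}{section}

\begin{document}

\title[The Tutte-Grothendieck ring via free extensions]{The Tutte-Grothendieck ring of matroids over a Dedekind domain, via free extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fink and Moci that, for any Dedekind domain $R$, the Tutte-Grothendieck ring of matroids over $R$ embeds in the tensor square of the monoid ring of finitely generated $R$-modules. The proof replaces the elements of a matroid, one at a time, by elements in general position. It needs neither a basis of the ring nor the structure theory of matroids over a DVR. We also give a brief derivation of duality, so that only standard facts on modules and classical matroids are assumed.
\end{abstract}
\maketitle

\section{Introduction}

The Tutte polynomial is the universal invariant of matroids obeying the deletion-contraction rule; Brylawski~\cite{Brylawski} expressed this as the computation of a Grothendieck ring. Fink and Moci~\cite{FM} introduced \emph{matroids over a ring} $R$, in which the corank of a set is replaced by an $R$-module. Their main theorem \cite[Theorem~7.1]{FM} extends universality to every Dedekind domain~$R$: the class of a matroid $M$ in the Tutte-Grothendieck ring is faithfully recorded by
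\[\T_M=\sum_{A\subseteq E}X^{M(A)}Y^{M^*(E\setminus A)}.\]
Over $\Z$, this invariant specializes to the arithmetic Tutte polynomial of~\cite{Moci}.

The proof in~\cite{FM}, which is the only one we know of, constructs an explicit basis of the ring. Matroids on one element are expanded in this basis in six stages, and larger matroids in four more, several with inductions of their own. The auxiliary matroids required are checked against a classification of the two-element matroids over a discrete valuation ring (DVR), together with a local-global principle. Later work has taken other directions. Dupont, Fink and Moci~\cite{DFM} prove a general universality theorem for recursions that apply to every element, whereas here no relation is imposed at a loop or a coloop. Borz\`i and Martino~\cite{BM} study a version of $\T_M$ over arbitrary domains.

In the present paper we prove the theorem by examining the kernel of $\T$ directly. Deletion and contraction reduce any matroid to \emph{molecules}, whose elements are all loops or coloops. Given a molecule on $n\geq2$ elements, we adjoin an element in general position and delete a coloop, or we do the dual. Modulo smaller matroids this leaves the class unchanged, and after $n$ such replacements only the leading term of $\T_M$ is remembered. Hence the kernel lies in the span of the one-element matroids. There a similar move, performed twice, rewrites any element of the kernel with smaller torsion modules, and repeating it shows that the element is zero.

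Several ingredients come from~\cite{FM}: the use of molecules and their leading terms, the comparison of two expansions of a larger matroid, the removal of a largest invariant factor, and auxiliary cyclic modules that are either large or supported away from given primes. Free extension is a classical operation~\cite{Oxley}, and a version over valuation rings appears in~\cite[Section~3]{FM2}. What we add is the replacement argument, the descent for one-element matroids, and a form of free extension valid for all residue fields. The last of these also avoids a step of the original proof that fails over~$\Z$ (Remark~\ref{rem:two}).

The paper is organized as follows. Sections \ref{sec:def} and~\ref{sec:Dedekind} collect definitions and standard algebra, and Section~\ref{sec:duality} treats duality. Free extensions are built in Section~\ref{sec:extension}. In Section~\ref{sec:TG} we state and prove the main result, Theorem~\ref{th:main}.

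\section{Matroids over a ring}\label{sec:def}

Throughout, $R$ is a Dedekind domain, modules are finitely generated, and ground sets are finite. We write $Ab$ for $A\cup\{b\}$, and so on.

\begin{definition}[\cite{FM}]
A \emph{matroid over $R$} on $E$ consists of a module $M(A)$, taken up to isomorphism, for each $A\subseteq E$, subject to the following axiom.
\begin{itemize}
\item[(M)] For all $A\subseteq E$ and $b,c\in E$ there are $x,y\in M(A)$ with
\[M(Ab)\cong M(A)/(x),\quad M(Ac)\cong M(A)/(y),\quad M(Abc)\cong M(A)/(x,y).\]
\end{itemize}
It is \emph{essential} if $M(E)$ has no nonzero projective summand, that is, if $M(E)$ is torsion.
\end{definition}

We call this instance of the axiom $(A;b,c)$. If $b=c$ we always take $y=x$. An instance with $b\in A$ follows from $(A;c,c)$ by taking $x=0$, so only those with $b,c\notin A$ need checking.

Deletion, contraction and direct sum are given by
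\[(M\setminus a)(A)=M(A),\quad (M/a)(A)=M(Aa),\quad (M\oplus M')(A\amalg A')=M(A)\oplus M'(A').\]
If $M$ is essential, tensoring (M) with the fraction field shows that $A\mapsto\rk M(A)$ is the corank function of a classical matroid, the \emph{generic matroid}. The words loop, coloop, circuit and nullity will refer to this matroid.

Following~\cite{DM}, we call an essential $M$ a \emph{molecule} if $E=B\amalg L$, where $B$ consists of coloops and $L$ of loops. In a molecule, $A$ has corank $|B\setminus A|$ and nullity $|A\cap L|$.

\section{Dedekind domains}\label{sec:Dedekind}

We use the following standard facts; see \cite[Exercises~19.4--6]{Eisenbud} and \cite[Chapter~II]{Weibel}. By a \emph{prime} we mean a nonzero prime ideal, and $^\vee$ denotes $\Hom(-,R)$.

Every module splits as $N\cong\tors N\oplus\projpart N$, where $\projpart N=N/\tors N$ is projective. A torsion module $T$ is the direct sum of its localizations $T_\m$, each of which is, in a unique way up to isomorphism, a sum of modules $R/\m^k$. An element of $T_\m$ with the same annihilator as $T_\m$ generates a longest cyclic summand. Also $\Ext^1(T,R)\cong T$, and an extension of torsion modules with disjoint supports splits.

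A projective module of rank at least $2$ has $R$ as a summand. The Grothendieck group of modules is $K_0(R)=\Z\oplus\Pic(R)$, by rank and determinant, and a projective module is determined by its class. Hence any module $N$ is determined by $\tors N$ and its class $[N]$. The involution $\sigma$ of $K_0(R)$ that negates $\Pic(R)$ satisfies $\sigma[P]=[P^\vee]$ for $P$ projective and $\sigma[T]=-[T]$ for $T$ torsion.

If $T$ is torsion, $P$ is projective, $t\in T$ and $0\neq p\in P$, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to T\to (T\oplus P)/R(t,p)\to P/Rp\to0.
\end{equation}

We say that $p\in P$ is \emph{primitive at $\m$} if $p\notin\m P$. For $p\ne0$, this means that $\m$ is outside the support of $\tors{(P/Rp)}$.

\begin{lemma}\label{lem:primitive}
Let $Q_1,Q_2$ be projective quotients of a projective module $Q_0$, and let $S$ be a finite set of primes. There is $q\in Q_0$ whose image in each nonzero $Q_i$ is primitive at every $\m\in S$.
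\end{lemma}

\begin{proof}
Assume $Q_0\ne0$. For each $\m\in S$ we must avoid at most two proper subspaces of $Q_0/\m Q_0$, and no vector space is the union of two proper subspaces. The Chinese remainder theorem combines the choices.
\end{proof}

In particular, a projective module $P$ of rank $1$ has a torsion quotient $P/Rp$ whose support misses any prescribed finite set. Such a quotient is cyclic.

\section{Duality}\label{sec:duality}

The results of this section are those of \cite[Section~4]{FM}; we include short proofs. Let $M$ be a matroid over $R$. A \emph{presentation at $A$} is a map $f:Q_1\to Q_0$ of projective modules with
\[\coker f\cong M(A),\qquad [Q_0]-[Q_1]=[M(\emptyset)]-|A|[R].\]
A projective resolution of $M(\emptyset)$ of length one is a presentation at $\emptyset$. If $b\notin A$ and $M(Ab)\cong M(A)/(x)$, then appending a lift of $x$ to $f$ as a new column gives a presentation $Q_1\oplus R\to Q_0$ at $Ab$. So presentations exist at every set. The ones built in this way are those used in \cite[Definition~4.3]{FM}.

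\begin{definition}
The \emph{dual} of $M$ is given by $M^*(E\setminus A)=\coker f^\vee$, where $f$ is a presentation at $A$.
\end{definition}

The image of $f$ and the module $\projpart{M(A)}$ are projective. Therefore $f$ is the direct sum of $\ker f\to0$, of $0\to\projpart{M(A)}$, and of a projective resolution of $\tors{M(A)}$. Dualizing the three summands, and writing $Z_M(A)$ for the projective module $\ker f$, we find
\begin{equation}\label{eq:dual}
\begin{aligned}
M^*(E\setminus A)&\cong\tors{M(A)}\oplus Z_M(A)^\vee,\\
[Z_M(A)]&=[M(A)]+|A|[R]-[M(\emptyset)].
\end{aligned}
\end{equation}
In particular the choice of $f$ is immaterial.

\begin{proposition}\label{p:dual}
Let $M$ and $M'$ be essential matroids over $R$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $M^*$ is an essential matroid over $R$, with generic matroid dual to that of $M$.
\item $M^{**}=M$.
\item $(M\oplus M')^*=M^*\oplus M'^*$. If $a$ is neither a loop nor a coloop, then $(M\setminus a)^*=M^*/a$ and $(M/a)^*=M^*\setminus a$.
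\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\emph{To (a).} Let $b,c\notin D\subseteq E$, and put $A=E\setminus Dbc$. To a presentation at $A$ append lifts of the elements $x,y$ given by $(A;b,c)$, using just one column if $b=c$. The dual of the resulting map has cokernel $M^*(D)$. Dividing this cokernel by the dual basis vector of an appended column has the same effect as omitting that column. Omitting $x$, $y$, or both gives $M^*(Db)$, $M^*(Dc)$, or $M^*(Dbc)$. This proves~(M). By~\eqref{eq:dual}, the rank of $M^*(E\setminus A)$ is the nullity of $A$ for every $A$, which gives the other claims.

\noindent\emph{To (b).} By~\eqref{eq:dual} the torsion parts agree, and
\[[M^*(E\setminus A)]=\sigma\big([\projpart{M(A)}]+|A|[R]-[M(\emptyset)]\big).\]
Subtracting the case $A=E$, where $\projpart{M(E)}=0$, gives $[Z_{M^*}(E\setminus A)]=\sigma[\projpart{M(A)}]$. So the projective parts agree too.

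\noindent\emph{To (c).} These follow from~\eqref{eq:dual}. For the last one, note that $[M(a)]=[M(\emptyset)]-[R]$ when $a$ is not a loop.
\end{proof}

\section{Free extensions}\label{sec:extension}

From now on ``matroid'' means ``essential matroid over $R$''. We adjoin to a molecule an element $\eta$ in general position, in such a way that the module at $A\eta$ depends only on $A$ and the module at $A$. The new element behaves like a highly divisible vector, so it does not interact with the torsion already present.

\begin{proposition}\label{p:extension}
Let $M_1,M_2$ be molecules on $E$ with the same set of coloops $B\neq\emptyset$. There are matroids $M_1^+,M_2^+$ on $E\amalg\{\eta\}$ such that, for all $A\subseteq E$,
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $M_i^+(A)=M_i(A)$ and $\rk M_i^+(A\eta)=\max(|B\setminus A|-1,0)$;
\item if $M_1(A)\cong M_2(A)$, then $M_1^+(A\eta)\cong M_2^+(A\eta)$.
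\end{enumerate}
\end{proposition}

By (a), the generic matroid of $M_i^+$ consists of the circuit $B\eta$ and the loops of~$M_i$.

\begin{proof}
\noindent\emph{Construction.} Choose $0\neq d\in R$ killing the torsion of every $M_i(A)$. For each $b\in B$ and each isomorphism class $P$ of rank $1$ among the $\projpart{M_i(A)}$, choose a torsion quotient $C(b,P)=P/Rp$. By Lemma~\ref{lem:primitive}, we may take the supports of these finitely many modules to be disjoint from each other and from that of $R/(d)$.

Let $M$ be $M_1$ or $M_2$. Put
\[C_A=\begin{cases}C(b,\projpart{M(A)})&\text{if }B\setminus A=\{b\},\\ 0&\text{if }|B\setminus A|\geq2.\end{cases}\]
If $M(A)$ is torsion, call all its elements \emph{good}. Otherwise call $z\in M(A)$ \emph{good} if its image $p$ in $P=\projpart{M(A)}$ is nonzero and $\tors{(P/Rp)}\cong C_A$; we then call $p$ good as well. Good elements exist: in rank $1$ by the choice of $C_A$, and in higher rank because $P$ has a summand $R$. Define $M^+(A)=M(A)$ and
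\[M^+(A\eta)=M(A)/(dz)\qquad\text{for $z$ good.}\]
If $M(A)$ is torsion, this is $M(A)$. Otherwise it is $\tors{M(A)}\oplus P/Rdp$, which has class $[M(A)]-[R]$ and torsion part
\begin{equation}\label{eq:new torsion}
\tors{M(A)}\oplus R/(d)\oplus C_A.
\end{equation}
Indeed, $\tors{(P/Rdp)}$ is an extension of $C_A$ by $Rp/Rdp\cong R/(d)$. So $M^+(A\eta)$ does not depend on $z$, and (a) and (b) hold.

\smallskip
\noindent\emph{Axiom (M).} Fix $A\subseteq E$ and $b,c\in E\setminus A$, and let $x,y\in N=M(A)$ be given by $(A;b,c)$. Identify $M(A)$, $M(Ab)$, $M(Ac)$, $M(Abc)$ with
\[N,\quad N/(x),\quad N/(y),\quad N/(x,y),\]
and call their projective parts $P_0,P_1,P_2,P_3$. If some $z\in N$ has good image in all four modules, then $x$, $y$ and $dz$ establish the instances $(A;b,\eta)$ and $(A\eta;b,c)$ for~$M^+$. No others need attention, as $(A;\eta,\eta)$ holds by definition.

If $\rk N\leq1$, then each $P_i$ is $P_0$ or zero, so any good $z\in N$ will do.

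If $P_3\neq0$, a splitting of $P_0\to P_3$ gives compatible decompositions $P_i=Q_i\oplus P_3$. Take a good $p\in P_3$, and take $q\in Q_0$ as in Lemma~\ref{lem:primitive}, with $S$ the support of~$C_{Abc}$. When $Q_i=0$, the image of $(q,p)$ in $P_i=P_3$ is good. When $Q_i\neq0$, the rank of $P_i$ is at least $2$, and the image is good because it is primitive at every prime: $q$ ensures this in $S$, and $p$ outside $S$.

The case remains in which $P_0,\dots,P_3$ have ranks $2,1,1,0$, so that $b\ne c$ and $B\setminus A=\{b,c\}$. The previous case, applied to $(A;b,b)$ and $(A;c,c)$, has already given $(A;b,\eta)$ and $(A;c,\eta)$, so only $(A\eta;b,c)$ is in question. Write $W=M^+(A\eta)=T\oplus P$, with $T$ torsion and $P$ projective of rank~$1$. The instances just mentioned provide $x'=(t,p)$ and $y'=(t',p')$ in $W$ satisfying the first two of
\begin{equation}\label{eq:three}
W/(x')\cong M^+(Ab\eta),\quad W/(y')\cong M^+(Ac\eta),\quad W/(x',y')\cong M^+(Abc\eta).
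\end{equation}
These modules are torsion, so we may arrange~\eqref{eq:three} one prime $\m$ at a time.

If $d\notin\m$, the first two modules localize to $(C_{Ab})_\m$ and $(C_{Ac})_\m$, one of which is zero. So both sides of the third isomorphism vanish at $\m$.

If $d\in\m$, Lemma~\ref{lem:primitive} gives $z\in N$ whose images in $P_0,P_1,P_2$ are primitive at~$\m$. By~\eqref{eq:new torsion}, the quotients of our four modules by $dz$ agree at $\m$ with the corresponding modules of $M^+/\eta$. So the images of $x,y$ in $(N/(dz))_\m\cong W_\m$ are elements $x_\m,y_\m$ satisfying all of~\eqref{eq:three} at $\m$. Comparing lengths in~\eqref{eq:ses}, we see that their components in $P_\m\cong R_\m$ have the same valuations as $p$ and $p'$. After scaling $x_\m,y_\m$ by units, these components equal $p$ and $p'$. Now replace the $T_\m$-components of $t,t'$ by those of $x_\m,y_\m$. This achieves~\eqref{eq:three} at $\m$ and changes nothing at other primes.
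\end{proof}

\begin{remark}\label{rem:two}
It would be more obvious to obtain $M^+(A\eta)$ by removing a largest cyclic summand from $M(A)$, as in~\cite{FM2}. This can fail when a residue field has order $2$. The vectors $(2,0,1)$ and $(0,2,1)$ in $\Z^2\oplus\Z/2$ give a molecule $M$ with modules
\[\Z^2\oplus\Z/2,\quad \Z\oplus\Z/4,\quad \Z\oplus\Z/4,\quad \Z/4\oplus\Z/2.\]
Removing largest summands leaves $\Z\oplus\Z/2$, $\Z/4$, $\Z/4$, $\Z/2$. This is the non-matroid of \cite[Example~5.4b]{FM}: even after localizing at $2$, the first module has only one cyclic submodule with quotient $\Z/4$. The construction in the proof of \cite[Lemma~7.8(b)]{FM}, applied to $M^*$, produces these same four modules at the prime~$2$. The factor $d$ is what removes the obstruction.
\end{remark}

\section{The Tutte-Grothendieck ring}\label{sec:TG}

The \emph{Tutte-Grothendieck ring} $K(\Mat R)$ has one additive generator $[M]$ for each matroid on a nonempty ground set, up to relabelling. Its relations are
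\[[M]=[M\setminus a]+[M/a]\qquad\text{for $a$ neither a loop nor a coloop,}\]
and its product is $[M][M']=[M\oplus M']$. Let $\Z[\fgMod R]$ be the monoid ring of isomorphism classes of modules under direct sum. We write $X^NY^{N'}$ for the standard basis elements of its tensor square.

\begin{theorem}[Fink and Moci]\label{th:main}
For every Dedekind domain $R$, there is an injective ring homomorphism $\T:K(\Mat R)\to\Z[\fgMod R]\otimes\Z[\fgMod R]$ given by
\[[M]\longmapsto\T_M=\sum_{A\subseteq E}X^{M(A)}Y^{M^*(E\setminus A)}.\]
\end{theorem}

Let $t_M(A)$ denote the term of $\T_M$ indexed by $A$. By~\eqref{eq:dual}, for a given $A$ this monomial carries exactly the same information as the pair $(M(A),[M(\emptyset)])$.

Give $X^NY^{N'}$ the degree $\rk N+\rk N'$. The degree of $t_M(A)$ is then the corank of $A$ plus its nullity, which is at most $|E|$. In a molecule with loop set $L$, the only term of degree $|E|$ is $t_M(L)$. We call it the \emph{leading term}.

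We first deduce the theorem from Lemmas \ref{lem:molecule} and~\ref{lem:atom}, which are proved below.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{p:dual}(c), terms multiply under direct sum, and if $a$ is neither a loop nor a coloop then
\[t_{M\setminus a}(A)=t_M(A),\qquad t_{M/a}(A)=t_M(Aa).\]
So $\T$ is a well-defined ring homomorphism.

Let $K_n$ be the span of the classes of matroids with at most $n$ elements. Suppose $\xi\in K_n$ is in the kernel, with $n\geq2$. A matroid on $n$ elements that is not a molecule has its class in $K_{n-1}$, so modulo $K_{n-1}$ we may write $\xi$ as a combination of molecules on $n$ elements. The part of $\T(\xi)$ of degree $n$ is zero, so the coefficients of the molecules with any given leading term sum to zero. By Lemma~\ref{lem:molecule}, $\xi\in K_{n-1}$. Repeating this gives $\xi\in K_1$, and then $\xi=0$ by Lemma~\ref{lem:atom}.
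\end{proof}

Both lemmas use duality. By Proposition~\ref{p:dual}, the rule $[M]\mapsto[M^*]$ defines an involution $\xi\mapsto\xi^*$ of $K(\Mat R)$ preserving each $K_n$. It also preserves $\ker\T$, because $t_{M^*}(E\setminus A)$ is $t_M(A)$ with $X$ and $Y$ exchanged.

\begin{lemma}\label{lem:molecule}
If molecules $M_1,M_2$ on $n\geq2$ elements have the same leading term, then $[M_1]\equiv[M_2]$ modulo $K_{n-1}$.
\end{lemma}

\begin{proof}
The leading term determines the numbers of coloops and loops. So we may assume that both molecules have ground set $E$, coloops $B$ and loops $L$. Say that they \emph{agree along} $F\subseteq E$ if
\[t_{M_1}(A)=t_{M_2}(A)\qquad\text{whenever }A\mathbin\triangle L\subseteq F,\]
where $\triangle$ is symmetric difference. By hypothesis they agree along $\emptyset$, and if they agree along $E$ they are equal. We show by downward induction on $F$ that agreement along $F$ implies $[M_1]\equiv[M_2]$.

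Pick $a\in E\setminus F$. Dualizing complements both $A$ and $L$, and so preserves agreement along $F$. We may therefore assume $a\in B$. Take $M_i^+$ from Proposition~\ref{p:extension}, and let $\widetilde M_i$ be $M_i^+\setminus a$ with $\eta$ renamed $a$. Thus
\[\widetilde M_i(A)=M_i(A),\qquad \widetilde M_i(Aa)=M_i^+(A\eta)\qquad\text{for }a\notin A.\]
By part (a) of that proposition, the $\widetilde M_i$ are molecules with coloops $B$. By part (b) they agree along $Fa$, so $[\widetilde M_1]\equiv[\widetilde M_2]$ by induction. Expanding $[M_i^+]$ at $\eta$ and at $a$ gives
\[[M_i]+[M_i^+/\eta]=[\widetilde M_i]+[M_i^+/a].\]
So the inductive step is complete once we know that
\begin{equation}\label{eq:contractions}
[M_i^+/\eta]\equiv[M_i^+/a].
\end{equation}

If $|B|\geq2$, each of these $n$-element matroids has a circuit of size $|B|$. Neither is a molecule, so both classes lie in $K_{n-1}$. This proves the lemma when $L=\emptyset$, for then $|B|=n\geq2$ throughout the induction and no dualizing occurs. By duality, the lemma holds when $B=\emptyset$ as well.

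If $|B|=1$, both matroids in~\eqref{eq:contractions} consist of $n$ loops, and both have leading term $t_{M_i^+}(E\eta)$. So~\eqref{eq:contractions} follows from the case just proved, and the induction goes through in general.
\end{proof}

\begin{lemma}\label{lem:atom}
The map $\T$ is injective on $K_1$.
\end{lemma}

\begin{proof}
Write $[N\to N']$ for the class of the one-element matroid with modules $N$ and $N'$. Such a matroid is a loop or a coloop, and duality exchanges the two kinds. For a torsion module $T$, let $sT$ be obtained by removing a longest cyclic summand from each nonzero $T_\m$.

Let $\xi\in K_1\cap\ker\T$, and write
\[\xi=\sum_i n_i[N_i\to T_i]+\lambda,\qquad N_i=U_i\oplus P_i,\]
where $\lambda$ is a combination of loops, $T_i$ and $U_i$ are torsion, and $P_i$ is projective of rank~$1$. The $i$th coloop has polynomial $X^{N_i}Y^{U_i}+X^{T_i}Y^{T_i}$. Choose torsion quotients $C_i=P_i/Rp_i$ with support disjoint from those of all the $U_j$ and $T_j$, making the same choice for isomorphic $N_i$.

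\smallskip
\noindent\emph{A relation.} Fix $i$ and drop it from the notation. Identify $T$ with a quotient $N/(x)$. For $\m$ in the support of $T$, the element $p$ generates $P_\m$, so the elements $(u,p)$ with $u\in U_\m$ generate $N_\m$. The image of one of them therefore has the same annihilator as $T_\m$. Assembling these choices gives $z=(u,p)\in N$ with $N/(x,z)\cong sT$. Also $N/(z)\cong U\oplus C$ by~\eqref{eq:ses}. Thus $x$ and $z$ define a matroid
\[\xymatrix{N\ar[r]\ar[d]&T\ar[d]\\ U\oplus C\ar[r]&sT}\]
on two parallel elements, and its two expansions give
\begin{equation}\label{eq:square}
[N\to T]=[N\to U\oplus C]+[T\to sT]-[U\oplus C\to sT].
\end{equation}
The first term on the right depends only on $N$, and the second only on $T$.

\smallskip
\noindent\emph{Reduction to coloops.} No loop contributes a monomial $X^{N_i}Y^{U_i}$ to $\T(\xi)$. Hence the $n_i$ sum to zero over each isomorphism class of the $N_i$. When we substitute~\eqref{eq:square} into $\xi$, the first terms therefore cancel, and $\xi$ becomes a combination of loops. Replacing $\xi$ by $\xi^*$, we may assume from the outset that $\lambda=0$.

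\smallskip
\noindent\emph{Descent.} With $\lambda=0$, the monomials $X^{T_i}Y^{T_i}$ show that
\begin{equation}\label{eq:cancel}
\text{the $n_i$ also sum to zero over each isomorphism class of the $T_i$.}
\end{equation}
So the second terms of~\eqref{eq:square} cancel too, leaving
\[-\xi^*=\sum_i n_i[U_i\oplus C_i\to sT_i]^*.\]
This is again a combination of coloops in $\ker\T$. By~\eqref{eq:dual}, its pairs of torsion modules arise from the old ones by
\[(U_i,T_i)\longmapsto(sT_i,\ U_i\oplus C_i).\]
A second application brings us back to $\xi$, with $U_i$ replaced by $s(U_i\oplus C_i)$. This module is $sU_i$, because $C_i$ is cyclic with support disjoint from that of $U_i$.

After finitely many repetitions, every $U_i$ is zero. Then $N_i$ is the projective module of class $[T_i]+[R]$, so $[N_i\to T_i]$ depends only on $T_i$. Now~\eqref{eq:cancel} gives $\xi=0$.
\end{proof}

The description of the span of the polynomials $\T_M$ in \cite[Corollary~7.4]{FM} can also be read off from leading terms.

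\begin{corollary}
If the empty ground set is allowed, the $\T_M$ span the subring generated by $X^P$ and $Y^P$, for $P$ projective of rank $1$, and by $X^TY^T$, for $T$ torsion.
\end{corollary}

\begin{proof}
Every $t_M(A)$ is a product of these generators, by~\eqref{eq:dual}. Conversely, the generators are the leading terms of a coloop $P\to P/Rp$, of its dual, and of the empty matroid with module $T$. Taking direct sums, every monomial of the subring is the leading term of a molecule. Induction on the degree finishes the proof.
\end{proof}

\end{document}
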